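\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pd}{\partial}
\newcommand{\Obs}{\operatorname{Obs}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Observability on Solid Cylinders]{Observability of Schr\"odinger Waves on Solid Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
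\subjclass[2020]{93B07, 35Q41, 42B05, 35L05}
\keywords{Schr\"odinger equation, boundary observability, cylinder, product manifold, Bessel zeros, damped wave}

\begin{abstract}
We determine all continuous weights, on the lateral boundary or in the interior, that observe the Schr\"odinger equation on a solid circular cylinder. A lateral weight observes if and only if it vanishes identically on no closed helix. In particular a product of two geometrically controlling sets need not observe. We also construct two exponentially stabilising dampings whose product gives only logarithmic decay of waves.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}
Let $\D\subset\mathbb C$ be the unit disk and $Y=\prod_{i=1}^d(0,L_i)$, $d\ge1$. Let $\Omega=\D_x\times Y_y$ be the solid cylinder, $\Gamma=\pd\D\times\overline Y$ its lateral boundary, and $\Delta=\Delta_x+\Delta_y\ge0$ its Dirichlet Laplacian. We ask which parts of $\Gamma$, or of $\Omega$, observe the solutions of
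\begin{equation}\label{eq}
i\pd_tu=\Delta u\text{ on }\R\times\Omega,\qquad u=0\text{ on }\R\times\pd\Omega,\qquad u(0)=u_0.
\end{equation}
Weights are always extended evenly in each $y_i$ to the torus $\T=\prod\R/2L_i\Z$. Its dual lattice is $Z=\prod(\pi/L_i)\Z$. Congruences are modulo $2\pi$.

\begin{definition}[Closed Helix]
Let $d=1$. A closed helix is a curve $\{(e^{i\theta},y):a\theta+cy\equiv s\}$, where $s\in\R$ and $(a,c)\in\Z\times Z$ is primitive with $c\ne0$.
\end{definition}
Folded back into $\Gamma$, these are the closed geodesics of the lateral surface, reflected at its rims, other than the straight generators. The horizontal circles are included.

\begin{theorem}[Helices to Boundary Observability]\label{thm:b}
Let $d=1$, $T>0$ and $0\le\chi\in C^0(\Gamma)$. There is $C>0$ such that
\begin{equation}\label{obs:b}
\|\nabla_xu_0\|_{L^2(\Omega)}^2\le C\int_0^T\!\!\int_\Gamma\chi\abs{\pd_nu}^2
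\end{equation}
for all solutions of \eqref{eq} with $u_0\in H^1_0(\Omega)$, if and only if $\chi$ vanishes identically on no closed helix.
\end{theorem}

Lebeau \cite{leb92} showed that the geometric control condition of \cite{blr92} is sufficient for Schr\"odinger observability. On each factor of $\Omega$ much less is needed. A box is observed from every open set \cite{har89,jaf90,kom92}, and a rectangle from arbitrarily short pieces of two adjacent sides \cite{rttt05,tt09}. Anantharaman, L\'eautaud and Maci\`a \cite{alm16} proved that the disk is observed from every boundary arc, and from every open subset of $\overline\D$ meeting the boundary.

Separation of variables \cite{bz04,mil05} carries these results to $\Omega$ when the observed set is the whole of one factor times a subset of the other. To our knowledge, the observing sets of $\Omega$ had not been determined, and it had not been decided whether a product of two observing sets observes. The theory of integrable systems in \cite{afm15} does not apply. It treats systems without boundary under a definiteness assumption on the Hessian of the Hamiltonian in action variables, and for the cylinder this Hessian is Lorentzian.

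\begin{remark}
\begin{enumerate}[wide]
\item The norm in \eqref{obs:b} is optimal, as the right side is at most $C\|\nabla_xu_0\|^2$. See Section \ref{sec:b}.
\item If $\chi$ is replaced by the indicator of a relatively open set, it is sufficient that the set meets every closed helix, and necessary that its closure does. The same applies to Theorem \ref{thm:i} below.
\item We do not use \cite{alm16}. Weights independent of $y$ recover its observability theorems for zero potential.
\end{enumerate}
\end{remark}

We also solve the interior problem, for every $d$. Let $\G=(\R/2\pi\Z)^2\times\T$, with points $\phi=(\phi_1,\phi_2,y)$, and let $\M=\Z^2\times Z$ be its dual lattice, with points $m=(a,b,c)$. For $0\le\alpha<\pi$ define the continuous map $\Phi_\alpha:\G\to\overline\D\times\T$ by
\begin{equation}
\Phi_\alpha(\phi)=\Big(e^{i(\phi_1-\alpha\phi_2/\pi)}\big(\cos\alpha+i\tfrac{\phi_2}{\pi}\sin\alpha\big),\,y\Big),\qquad\abs{\phi_2}\le\pi.
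\end{equation}
It parametrises the chords of $\D$ subtending the angle $2\alpha$, and $\Phi_\alpha(\phi_1,\pm\pi,y)=(e^{i\phi_1},y)$. For $\alpha>0$ put
\begin{equation}
v_\alpha(m)=\frac{\alpha a+\pi b}{\sin\alpha},\qquad q_\alpha(m)=v_\alpha(m)^2+\abs c^2-\Big(\frac{a-v_\alpha(m)\cos\alpha}{\sin\alpha}\Big)^2.
\end{equation}
The quadratic form $q_\alpha$ has signature $(d+1,1)$.

\begin{definition}[Screw Surface]
A screw surface is a set $\Phi_\alpha(\{m\cdot\phi\equiv s\})$, where $s\in\R$, $0<\alpha\le\pi/2$, and $m\in\M$ is primitive with $c\ne0$ and $q_\alpha(m)=0$.
\end{definition}
For example, let $Y=(0,L)$ and $m=(0,1,\pi/L)$. Then $q_\alpha(m)=0$ means $\sin^4\alpha=L^2\cos2\alpha$, which has a root in $(0,\pi/4)$. The screw surfaces are the hyperboloids
\begin{equation}\label{hyp}
\abs x^2=\cos^2\alpha+L^{-2}(y-y_0)^2\sin^2\alpha,\qquad\abs{y-y_0}\le L.
\end{equation}

\begin{theorem}[Screw Surfaces to Interior Observability]\label{thm:i}
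Let $d\ge1$, $T>0$ and $0\le\chi\in C^0(\overline\Omega)$. There is $C>0$ such that
\begin{equation}\label{obs:i}
\|u_0\|_{L^2(\Omega)}^2\le C\int_0^T\!\!\int_\Omega\chi\abs u^2
\end{equation}
for all solutions of \eqref{eq}, if and only if $\chi$ vanishes identically neither on $\Gamma$ nor on any screw surface.
\end{theorem}

A boundary collar geometrically controls the disk, and any open subinterval geometrically controls an interval. Their product can nevertheless fail to observe.

\begin{corollary}\label{cor}
Let $Y=(0,L)$ and let $J\subset Y$ be open and not dense. Then \eqref{obs:b} fails for all $T$ when $\chi$ is the indicator of $\pd\D\times J$. For small $\epsilon>0$, \eqref{obs:i} fails for all $T$ when $\chi$ is the indicator of $\{1-\epsilon<\abs x<1\}\times J$.
\end{corollary}

By \cite{al14}, a weight satisfying \eqref{obs:i}, used as a damping, gives $t^{-1/2}$-decay of waves. Our last result shows that for a general product of geometrically controlling dampings no polynomial rate survives. For a damping $\chi$ on a closed manifold, let $\varrho(t)$ be the supremum of $\|(\nabla u,\pd_tu)(t)\|_{L^2}$ over solutions of $(\pd_t^2+\Delta+\chi\pd_t)u=0$ with data in the unit ball of $H^2\times H^1$.

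\begin{theorem}[Product Damping with Logarithmic Decay]\label{thm:log}
Let $X$ be a closed connected $3$-manifold. There are a metric on $X$ and smooth dampings $\chi_1\ge0$ on $X$ and $\chi_2\ge0$ on $\mathbb S^1$, each satisfying the geometric control condition, such that the damping $\chi_1(x)\chi_2(y)$ on $X\times\mathbb S^1$ has
\begin{equation}
C^{-1}/\log t\le\varrho(t)\le C/\log t\quad\text{for all large }t.
\end{equation}
\end{theorem}
On each factor the energy decays exponentially, by \cite{rt74,blr92}.

Concentration along a null direction of the Hessian was exhibited in \cite{afm15} for model Fourier multipliers on tori, and our quasimodes realise that mechanism in $\Omega$. For sufficiency we use Beurling's weak limits of translates \cite{beu89}, and an induction on the rank of resonant lattices as in \cite{am14}. The device of recovering bounded transverse frequencies by unique continuation, uniformly in the longitudinal frequency, appears in \cite{bz04,wan21}. The boundary problem has a further difficulty. The trace does not separate radial frequencies, so modes travelling almost along the axis may resonate in patterns that we cannot list. We handle all such patterns at once by an inequality for sparse Fourier series, whose proof uses integrality of determinants in the manner of \cite{bp89}.

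Section \ref{sec:modes} describes clusters of Bessel modes. Section \ref{sec:model} proves observability for their limits on $\G$, and Section \ref{sec:i} transfers it to the interior of the cylinder. Section \ref{sec:b} treats the lateral boundary. Section \ref{sec:end} constructs the quasimodes and completes the proofs.

\section{Transverse Modes at High Frequency}\label{sec:modes}
Odd extension turns solutions of \eqref{eq} into solutions on $\D\times\T$, where we now work. Tori carry their probability measures, and $\D$ the measure $r\,dr\,d\theta/2\pi$.

For $\nu\in\R$, $\rho>0$ write $J_\nu(\rho)+iY_\nu(\rho)=M(\nu,\rho)e^{i\vartheta(\nu,\rho)}$ with $M>0$ and $\vartheta$ continuous, and let
\[
W(\nu,\rho)=2\rho\int_0^\infty K_0(2\rho\sinh t)e^{-2\nu t}\,dt.
\]
The Wronskian relation and the integrals of Nicholson and Watson \cite[\S13.73]{wat44} state that
\begin{equation}\label{watson}
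M^2=\frac2{\pi\rho\,\pd_\rho\vartheta},\qquad\pd_\rho\vartheta=\frac\pi{W(\nu,\rho)+W(-\nu,\rho)},\qquad\pd_\nu\vartheta=-W(\nu,\rho)\,\pd_\rho\vartheta.
\end{equation}
Substituting $s=2\rho\sinh t$ gives $W(\nu,\rho)=\mathcal W(\nu/\rho,1/\rho)$, where
\[
\mathcal W(\sigma,h)=\int_0^\infty K_0(s)\exp\Big(-\frac{2\sigma}h\operatorname{arsinh}\frac{hs}2\Big)\frac{ds}{\sqrt{1+h^2s^2/4}}.
\]
As $K_0(s)\sim(\pi/2s)^{1/2}e^{-s}$ at infinity, $\mathcal W$ is smooth on $\{\sigma>-1,\ h\in\R\}$. The Laplace transform of $K_0$ is $\mathcal W(\cos\alpha,0)=\alpha/\sin\alpha$, and by Fatou's lemma $\mathcal W\to\infty$ as $(\sigma,h)\to(-1,0)$. Hence for $0\le\alpha<\pi$,
\begin{equation}\label{grad}
(\pd_\nu\vartheta,\pd_\rho\vartheta)\to(-\alpha,\sin\alpha)\quad\text{as }\rho\to\infty,\ \nu/\rho\to\cos\alpha.
\end{equation}

Define the smooth function $j(\nu,k)$ by $\vartheta(\nu,j)=\pi(k-\frac12)$, on the open set where this has a solution. A \emph{mode} is a point $\mu=(n,k,l)\in\M$ at which $j_\mu=j(n,k)$ is defined. The $j_\mu$ are the positive zeros of $J_n$. They exceed $\max(\abs n,2)$, and for fixed $n$ they are at least $2$ apart by Sturm comparison. The functions
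\begin{equation}\label{basis}
e_\mu=f_{n,k}(r)e^{i(n\theta+l\cdot y)},\qquad f_{n,k}(r)=\sqrt2\,J_n(j_\mu r)/J_n'(j_\mu),
\end{equation}
form an orthonormal eigenbasis, with eigenvalues $E_\mu=j_\mu^2+\abs l^2$.

A sequence of modes $\mu_p=(n_p,k_p,l_p)$ has \emph{angle} $\alpha\in[0,\pi)$ if $j_p=j_{\mu_p}\to\infty$ and $n_p/j_p\to\cos\alpha$. Nothing is assumed about $l_p$. Let $\M_\alpha=\M$ for $\alpha>0$. For $\alpha=0$ let $\M_0=\{m\in\M:b=0\}$, $v_0(m)=a$ and $q_0(m)=a^2+\abs c^2$. These are the limits of $v_\alpha,q_\alpha$ on $\M_0$.

\begin{lemma}[Eigenvalues in a Cluster]\label{lem:val}
Let $\mu_p$ have angle $\alpha$, and let $\ell_p$ be the differential of $E$ at $\mu_p$.
\begin{enumerate}[wide]
\item For each $R$ there is a finite $S\subset\M_\alpha$ such that, for large $p$, all modes with $\abs{(n,j_\mu,l)-(n_p,j_p,l_p)}\le R$ lie in $\mu_p+S$.
\item For each $m\in\M_\alpha$, $\mu_p+m$ is a mode for large $p$, $j_{\mu_p+m}-j_p\to v_\alpha(m)$, and
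\begin{gather}
E_{\mu_p+m}-E_{\mu_p}=\ell_p(m)+q_\alpha(m)+o(1),\label{taylor}\\
\ell_p(m)=2j_p(v_\alpha(m)+o(1))+2l_p\cdot c,\label{ell}
\end{gather}
where the remainders do not depend on $l_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For a mode $\mu=\mu_p+m$ as in (1), \eqref{grad} gives $\pi b=(j_\mu-j_p)\sin\alpha-\alpha a+o(1)$ uniformly. So $b$ is bounded, and $b=0$ for large $p$ if $\alpha=0$.

2. Put $\nu=n_p+ta$. By \eqref{watson}, $t\mapsto j(\nu,k_p+tb)$ is the solution of
\[
j'=V(\nu/j,1/j),\quad j(0)=j_p,\qquad V(\sigma,h)=(a+b)\mathcal W(\sigma,h)+b\,\mathcal W(-\sigma,h).
\]
The function $V$ is smooth near $(\cos\alpha,0)$, also when $\alpha=0$, since then $b=0$. So for large $p$ the solution exists on $[0,1]$, and $j'\to V(\cos\alpha,0)=v_\alpha(m)$ uniformly. Moreover
\[
jj''=(a-\sigma V)\pd_\sigma V-hV\pd_hV.
\]
If $\alpha>0$, differentiating $v_\alpha$ in $\alpha$ gives $\pd_\sigma V(\cos\alpha,0)=-(a-v_\alpha\cos\alpha)/\sin^2\alpha$. If $\alpha=0$, then $a-\sigma V\to0$. In both cases $\frac12(j^2)''\to q_\alpha(m)-\abs c^2$ uniformly, and Taylor's formula gives (2).
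\end{proof}

\begin{lemma}[Eigenfunctions in a Cluster]\label{lem:fun}
Let $\mu_p$ have angle $\alpha$. There are signs $\kappa_{p,m}=\pm1$ such that for all $\chi\in C^0(\overline\D\times\T)$ and $m,m'\in\M_\alpha$,
\begin{equation}
\kappa_{p,m}\kappa_{p,m'}\langle\chi e_{\mu_p+m},e_{\mu_p+m'}\rangle\to\int_\G(\chi\circ\Phi_\alpha)\,e^{i(m-m')\cdot\phi}\,d\phi.
\end{equation}
\end{lemma}
\begin{proof}
Write $f_m=f_{n_p+a,k_p+b}$.

1. Let $\alpha>0$. For $\abs{\cos\alpha}<r\le1$ define $\xi>0$ and $\gamma\in(0,\pi)$ by $re^{i\gamma}=\cos\alpha+i\xi$. From $J_n=M\cos\vartheta$ we get
\[
f_{n,k}(r)=-\frac{\sqrt2\,M(n,jr)}{M(n,j)\,\pd_\rho\vartheta(n,j)}\sin\big(\vartheta(n,j)-\vartheta(n,jr)\big).
\]
Use \eqref{watson}, and \eqref{grad} with angle $\alpha$ at $(n_p,j_p)$ and angle $\gamma$ at $(n_p,j_pr)$. Locally uniformly in $r\in(\abs{\cos\alpha},1]$, we obtain
\[
(-1)^bf_m=-\Big(\frac2{\xi\sin\alpha}\Big)^{1/2}\sin(S_p-\beta_m)+o(1),\qquad\beta_m=v_\alpha(m)\xi-a\gamma,
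\]
where $S_p(r)=\vartheta(n_p,j_p)-\vartheta(n_p,j_pr)$. Since $S_p'/j_p\to-\xi/r\ne0$ and $(e^{2iS_p})'/j_p\to0$ as distributions, $e^{2iS_p}\to0$ weakly. Therefore
\[
(-1)^{b+b'}f_mf_{m'}\,r\,dr\rightharpoonup\cos(\beta_{m-m'})\,d\xi/\sin\alpha
\]
on compact subintervals. For $m=m'$ the limit has total mass one, so no mass is lost, and by Cauchy--Schwarz the convergence holds on $[0,1]$. Expand the cosine by letting $\xi$ range over $[-\sin\alpha,\sin\alpha]$, with $\gamma$ odd in $\xi$. In the variables
\[
\phi_1=\theta-\gamma+\alpha\xi/\sin\alpha,\qquad\phi_2=\pi\xi/\sin\alpha
\]
we have $\beta_m+a\theta=a\phi_1+b\phi_2$ and $(re^{i\theta},y)=\Phi_\alpha(\phi)$. This is the claim with $\kappa_{p,m}=(-1)^b$.

2. Let $\alpha=0$. As $\int r^{-2}f_0^2\,r\,dr\le j_p^2/n_p^2\to1$, the measures $f_0^2\,r\,dr$ concentrate at $r=1$. Multiplying the eigenfunction $f_0e^{in_p\theta}$ by $re^{i\theta}$ gives
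\[
\|(\Delta_x-j_p^2)(rf_0e^{i(n_p+1)\theta})\|\le Cj_p.
\]
By Lemma \ref{lem:val}(1), the zeros of $J_{n_p+1}$ other than $j(n_p+1,k_p)$ have distance from $j_p$ tending to infinity. So $f_{n_p+1,k_p}=\pm f_0+o(1)$ in $L^2(r\,dr)$. Applying this to shifted sequences gives $f_m=\kappa_{p,m}f_0+o(1)$ for all $m\in\M_0$. The claim follows, as $\Phi_0(\phi)=(e^{i\phi_1},y)$.
\end{proof}

\section{Model Waves on Invariant Tori}\label{sec:model}
We begin with two facts about a flat torus $\mathcal T$ with dual lattice $\mathcal T^*$. For $\omega=(\tau,m)\in\R\times\mathcal T^*$ write $\psi_\omega=e^{i(m\cdot\phi-t\tau)}$. Sets $\Sigma_p$ \emph{converge} to $\Sigma$ if every point of $\Sigma$ is a limit of points $\omega_p\in\Sigma_p$, and every subsequential limit of such points lies in $\Sigma$.

\begin{lemma}[Recentring]\label{lem:rec}
Let $O\subset\R\times\mathcal T$ be bounded and open, and let $\Sigma_p\subset\R\times\mathcal T^*$ be separated, uniformly in $p$. Suppose $w_p=\sum_{\omega\in\Sigma_p}F^p_\omega\psi_\omega$ satisfy $\sum\abs{F^p_\omega}^2=1$ and $\|w_p\|_{L^2(O)}\to0$. Then along a subsequence there are $\omega_p\in\Sigma_p$ with $F^p_{\omega_p}\ne0$ such that $\Sigma_p-\omega_p$ converges to a separated set $\Sigma$. Moreover there is a distribution $w=\sum_{\omega\in\Sigma}F_\omega\psi_\omega$ vanishing on $O$, with $F$ polynomially bounded and $F_0=1$.
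\end{lemma}
\begin{proof}
Let $s=\dim\mathcal T+2$, $g_p=1_Ow_p$ and $\epsilon_p=\|g_p\|+1/p$. For $z\in\Sigma_p$ put
\[
N(z)=\sum_\omega\langle\omega-z\rangle^{-s}\abs{F^p_\omega}^2+\epsilon_p^{-2}\|\psi_{-z}g_p\|_{H^{-s/2}}^2.
\]
By separation, $\sum_z\langle\omega-z\rangle^{-s}$ is bounded uniformly in $\omega$ and $p$. Thus $\sum_zN(z)\le C=C\sum_z\abs{F^p_z}^2$, and some $z=\omega_p$ has $N(z)\le C\abs{F_z^p}^2\ne0$. The coefficients of $\psi_{-\omega_p}w_p/F^p_{\omega_p}$ are then bounded by $C\langle\omega\rangle^{s/2}$. Along a subsequence the frequency sets and the coefficients converge, and so these functions converge as distributions. On $O$ they equal $\psi_{-\omega_p}g_p/F^p_{\omega_p}$, which tends to zero in $H^{-s/2}$.
\end{proof}

Given $\mathcal N\subset\mathcal T^*\setminus0$, call a non-empty open $U\subset\mathcal T$ \emph{good} if it meets $\{m\cdot\phi\equiv s\}$ for all $m\in\mathcal N$ and $s\in\R$.

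\begin{lemma}\label{lem:good}
Every good set $U$ contains a good set $U'\Subset U$.
\end{lemma}
\begin{proof}
One ball compactly contained in $U$ suffices for all but finitely many $m$. For each remaining $m$, the open map $\phi\mapsto m\cdot\phi$ sends $U$ onto the circle. By compactness it sends a relatively compact open subset of $U$ onto the circle.
\end{proof}

A \emph{model} consists of $\alpha\in[0,\pi/2]$, a real linear form $\ell$, and a subgroup $\Lambda\subset\M_\alpha$ such that
\begin{equation}\label{adm}
v_\alpha(m)=0\quad\text{whenever }m\in\Lambda\text{ and }c=0.
\end{equation}
Its \emph{waves} are the distributions on $\R\times\G$ of the form
\begin{equation}
w=\sum_{m\in\Lambda}F_me^{i(m\cdot\phi-t(q_\alpha(m)+\ell(m)))},\qquad F\text{ polynomially bounded}.
\end{equation}
On $\G$, good sets refer to the family $\mathcal N$ of primitive $m\in\M_\alpha$ with $c\ne0$ and $q_\alpha(m)=0$.

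Models are stable under Lemma \ref{lem:rec}. Indeed, let $(\alpha_p,\ell_p,\Lambda_p)$ be models with $\alpha_p\to\alpha$ and $\Lambda_p\subset\M_\alpha$. Recentring at $m_p\in\Lambda_p$ replaces $\ell_p$ by $\ell_p+2q_{\alpha_p}(m_p,\cdot)$. The limit $w$ is therefore a wave of a model with angle $\alpha$ and group
\begin{equation}\label{limgroup}
\{m:\ m\in\Lambda_p\text{ for large }p,\text{ and }\ell_p(m)+2q_{\alpha_p}(m_p,m)\text{ converges}\}.
\end{equation}

We use the following form of Holmgren's theorem \cite[Theorem 8.6.8]{hor90}.
\begin{theorem}[Holmgren]\label{holm}
Let $X_1\subset X_2$ be open convex sets and $Q(D)$ a differential operator with constant coefficients. Suppose every characteristic hyperplane meeting $X_2$ meets $X_1$. Then a distribution solution of $Q(D)w=0$ on $X_2$ that vanishes on $X_1$ vanishes on $X_2$.
\end{theorem}

\begin{proposition}[Unique Continuation for Models]\label{prop:uc}
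Let $U\subset\G$ be good. A model wave vanishing on $(0,T)\times U$ is zero.
\end{proposition}
\begin{proof}
We use induction on the rank of $\Lambda$, for all good sets at once. Let $V$ be the real span of $\Lambda$.

1. Suppose $q_\alpha|_V$ is semidefinite. This includes rank zero and $\alpha=0$. By the signature of $q_\alpha$, the null space $N$ of $q_\alpha|_V$ has dimension at most one. Extend $q_\alpha|_V$ to a semidefinite form $\tilde q$ on $\R^{d+2}$ with null space $N$. The lift of $w$ solves
\[
(D_t+\tilde q(D_\phi)+\ell(D_\phi))w=0,
\]
whose characteristic normals lie in $\R\times N$. Apply Theorem \ref{holm} to $(0,T)\times B$ and $(0,T)\times(B+N^\perp)$, for balls $B\subset U$. We see that $w=0$ on $(0,T)\times(U+H)$, where $H$ is the closure of the image of $N^\perp$ in $\G$.

The annihilator of $H$ is $N\cap\M$. If this is trivial, then $H=\G$. Otherwise it is $\Z m$ with $m$ primitive and $q_\alpha(m)=0$, and a non-zero multiple of $m$ lies in $\Lambda$. If $c$ were zero, \eqref{adm} would give $v_\alpha(m)=0$, then $a=0$, and so $m=0$. Thus $c\ne0$, and $U$ meets every coset of $H$. In both cases $U+H=\G$, so $w=0$.

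2. Suppose $q_\alpha|_V$ is indefinite. It is then non-degenerate, since $q_\alpha$ is positive definite on the orthogonal complement of a negative vector. Assume $w\ne0$. Infinitely many $F_m$ are non-zero, for otherwise $w$ is analytic.

Fix a good $U'\Subset U$. For each $p$ pick $m^*$ with $\abs{m^*}>p$ and $F_{m^*}\ne0$. Pick a polynomial $Q$ vanishing on $\{m\in\M:\abs m\le p\}$ with $Q(m^*)\ne0$. Pick $\eta\in C^\infty(\G)$ with $\hat\eta(m^*)\ne0$ and $U'-\operatorname{supp}\eta\subset U$. Then $Q(D_\phi)(\eta*w)$ is a non-zero smooth wave vanishing on $(0,T)\times U'$, and its frequencies satisfy $\abs m>p$.

Normalise these waves and apply Lemma \ref{lem:rec}. The centres satisfy $\abs{m_p}\to\infty$, so $q_\alpha(m_p,\cdot)$ is unbounded on $V$, and the group \eqref{limgroup} has smaller rank than $\Lambda$. The limit is a non-zero wave vanishing on $(0,T)\times U'$. This contradicts the induction hypothesis.
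\end{proof}

\begin{proposition}[Uniform Estimate for Models]\label{prop:model}
Let $\chi$ satisfy the geometric condition of Theorem \ref{thm:i}, and let $T>0$. There is $c_0>0$ such that all finite waves of all models satisfy
\begin{equation}
\int_0^T\!\!\int_\G(\chi\circ\Phi_\alpha)\abs w^2\ge c_0\sum\abs{F_m}^2.
\end{equation}
\end{proposition}
\begin{proof}
Otherwise there are normalised waves $w_p$, of models with $\alpha_p\to\alpha$, for which the left side tends to zero. By uniform continuity we may replace $\Phi_{\alpha_p}$ by $\Phi_\alpha$. If $\alpha=0$, the weight no longer depends on $\phi_2$, so the terms with different $b$ are orthogonal. Keeping the value of $b$ with the smallest quotient, renormalising and recentring, we may assume $\Lambda_p\subset\M_0$.

In either case $\{\chi\circ\Phi_\alpha>0\}$ is non-empty because $\chi\not\equiv0$ on $\Gamma$, and good because of the condition on screw surfaces. By Lemma \ref{lem:good}, $w_p\to0$ in $L^2((0,T)\times U)$ for some good $U$. Lemma \ref{lem:rec} now contradicts Proposition \ref{prop:uc}.
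\end{proof}

\section{Interior Estimates on the Cylinder}\label{sec:i}
In this section $\chi$ satisfies the geometric condition of Theorem \ref{thm:i}. For $u\in L^2(\D\times\T)$ write
\[
\Obs(u)=\int_0^T\langle\chi e^{-it\Delta}u,e^{-it\Delta}u\rangle\,dt.
\]
Let $P=\Delta_x^{1/2}$. The commuting operators $\mathbf P=(D_\theta,P,D_y)$ have joint eigenvalue $(n,j_\mu,l)$ on $e_\mu$.

\begin{lemma}[High Transverse Frequency Estimate]\label{lem:high}
There are $C,j_0>0$ such that, with $\Pi=1_{[0,j_0]}(P)$,
\begin{equation}
\|u\|^2\le C\Obs(u)+C\|\Pi u\|^2.
\end{equation}
\end{lemma}
\begin{proof}
1. We claim that for each $R$ there is $j_0$ with the following property. If the joint spectrum of $u$ lies in a ball of radius $R$ and contains a point with $j_\mu>j_0$, then $\Obs(u)\ge\frac12c_0\|u\|^2$.

Let $u_p$ be normalised counterexamples, containing modes $\mu_p$ with $j_p\to\infty$. The symmetry $u(t)\mapsto\overline{u(T-t)}$ preserves $\Obs$ and changes the sign of $n$. So along a subsequence we may assume that $\mu_p$ has angle $\alpha\in[0,\pi/2]$. By Lemma \ref{lem:val}(1),
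\[
u_p=\sum_{m\in S}F^p_m\kappa_{p,m}e_{\mu_p+m}
\]
with $S\subset\M_\alpha$ finite and fixed. Pass to a subsequence on which $F^p\to F$, and on which each $\ell_p(m)$ either converges or tends to $\pm\infty$. The $m\in\M_\alpha$ of the first kind form a group $\Lambda$, which satisfies \eqref{adm} by \eqref{ell}. Let $\ell$ be the limit of $\ell_p$ on $\Lambda$.

By \eqref{taylor}, the time integral removes in the limit all terms of $\Obs(u_p)$ with $m-m'\notin\Lambda$. By Lemma \ref{lem:fun}, $\Obs(u_p)$ therefore tends to the sum, over the cosets $m_0+\Lambda$, of
\[
\int_0^T\!\!\int_\G(\chi\circ\Phi_\alpha)\Big\lvert\sum_{m\in\Lambda}F_{m_0+m}e^{i(m\cdot\phi-t(q_\alpha(m)+\ell(m)+2q_\alpha(m_0,m)))}\Big\rvert^2.
\]
This sum is at least $c_0$ by Proposition \ref{prop:model}, which proves the claim.

2. We show that $s\mapsto e^{is\cdot\mathbf P}\chi e^{-is\cdot\mathbf P}$ is continuous in operator norm. By uniform approximation it suffices to show that $[\mathbf P,\chi]$ is bounded for smooth $\chi$. This is clear for $D_\theta$ and $D_y$. The operator $Q=[\Delta_x,\chi]$ is skew-symmetric and of first order in $x$, so $QP^{-1}$ and $P^{-1}Q$ are bounded. By interpolation so is $P^{-1/2}QP^{-1/2}$. Comparing matrix elements gives
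\[
[P,\chi]=\int_0^\infty e^{-sP}Qe^{-sP}\,ds,
\]
and this is bounded since $\int_0^\infty\|P^{1/2}e^{-sP}f\|^2ds=\frac12\|f\|^2$.

3. Let $\varphi$ be real, smooth and supported in the unit ball of $\R^{d+2}$, with $\|\varphi\|_{L^2}=1$. Put $\Pi_z=\varphi(\mathbf P/R-z)$. Then $\int\Pi_z^2\,dz=1$ and, with the unitary Fourier transform,
\[
\int\Pi_z\chi\Pi_z\,dz=\int\abs{\hat\varphi(s)}^2e^{is\cdot\mathbf P/R}\chi e^{-is\cdot\mathbf P/R}\,ds.
\]
By Step 2 we can fix $R$ so that this operator is within $c_0/4T$ of $\chi$. As $\Pi_z$ commutes with $\Delta$, Step 1 gives
\[
\tfrac12c_0(\|u\|^2-\|\Pi u\|^2)\le\int\Obs(\Pi_zu)\,dz\le\Obs(u)+\tfrac14c_0\|u\|^2.\qedhere
\]
\end{proof}

\begin{proposition}[Interior Estimate]\label{prop:i}
There is $C>0$ with $\|u\|^2\le C\Obs(u)$.
\end{proposition}
\begin{proof}
Suppose $\|u_p\|=1$ and $\Obs(u_p)\to0$. By Lemma \ref{lem:high}, $\|\Pi u_p\|$ is bounded below for large $p$. Let $B\subset\D\times\T$ be a ball on which $\chi$ has a positive lower bound. Put $g_p=1_{(0,T)\times B}\,e^{-it\Delta}u_p$ and $\epsilon_p=\|g_p\|+1/p\to0$. Let $f^p_l(x)$ and $g^p_l(t,x)$ be the Fourier coefficients of $u_p$ and $g_p$ in $y$. Summing over centres as in Lemma \ref{lem:rec}, we find $l_p\in Z$ with
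\[
\sum_{c\in Z}\langle c\rangle^{-d-1}\big(\|f^p_{l_p+c}\|^2+\epsilon_p^{-2}\|g^p_{l_p+c}\|^2\big)\le C\|\Pi f^p_{l_p}\|^2\ne0.
\]
Along a subsequence, $f^p_{l_p+c}/\|\Pi f^p_{l_p}\|\rightharpoonup f_c$ in $L^2(\D)$ for each $c$. Here $f_0\ne0$, because $\Pi$ has finite rank on $L^2(\D)$. We may also assume that $2l_p\cdot c$ tends to $\ell(c)$ for $c$ in a subgroup $\Lambda\subset Z$, and to $\pm\infty$ for the other $c$. Testing against eigenfunctions of $\Delta_x$, we see that
\[
\frac{e^{-i(l_p\cdot y-t\abs{l_p}^2)}e^{-it\Delta}u_p}{\|\Pi f^p_{l_p}\|}\to w=\sum_{c\in\Lambda}e^{i(c\cdot y-t(\abs c^2+\ell(c)))}e^{-it\Delta_x}f_c
\]
as distributions. The bound on $g^p$ shows that $w=0$ on $(0,T)\times B$. Now $(D_t+\Delta+\ell(D_y))w=0$, and the characteristic hyperplanes are the level sets of $t$. By Theorem \ref{holm}, $w=0$ on $(0,T)\times\D\times\R^d$. This contradicts $f_0\ne0$.
\end{proof}

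\section{Sparse Fourier Series on the Lateral Boundary}\label{sec:b}
In this section $d=1$. Rescaling $y$, we identify $\pd\D\times\T$ with $(\R/2\pi\Z)^2$, and its frequencies $\lambda=(a,c)$ with points of $\Z^2$. A \emph{row} is a set on which $c$ is constant. An open set is good if it meets every closed helix. We fix $C_0\ge1$, take $R$ large in terms of $C_0$, and consider
\[
f(z)=\sum_{\lambda\in A}g_\lambda e^{i\lambda\cdot z},\qquad A\subset\Z^2\cap[-R,R]^2.
\]
We need the Bombieri--Pila bound with quadratic dependence on the degree. See \cite{bcn24} and \cite[Theorem 3]{bck25}.

\begin{theorem}[Integer Points on Curves]\label{bck}
There is an absolute constant $C$ such that, for $R\ge3$, an irreducible plane curve over $\mathbb Q$ of degree $e$ contains at most $Ce^2R^{1/e}(\log R)^C$ points of $\Z^2\cap[-R,R]^2$.
\end{theorem}

\begin{lemma}[Spectrum without Rich Lines]\label{lem:poor}
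Suppose $\abs A\le3C_0R^{3/2}$ and every line contains at most $R^{0.8}$ points of $A$. Then for every $z_0$,
\begin{equation}
\max\abs{g_\lambda}\le e^{R^{0.9}}\max_{\abs\gamma\le R^{0.9}}\abs{\pd^\gamma f(z_0)}.
\end{equation}
\end{lemma}
\begin{proof}
1. A non-zero rational polynomial of degree $k\le3C_0R^{0.7}$ vanishes at no more than $kR^{0.8}$ points of $A$. Indeed, each linear factor contributes at most $R^{0.8}$ points. For an irreducible factor of degree $e\ge2$ we have $eR^{1/e}\le6C_0R^{0.7}$, as one sees by separating $e\le R^{0.2}$ from $e>R^{0.2}$. By Theorem \ref{bck} it contributes at most $eR^{0.8}$ points.

2. We show that every function on $A$ is the restriction of a polynomial of degree at most $D=O(R^{0.8}\log R)$. Fix $\lambda_0\in A$ and start with $S=A\setminus\{\lambda_0\}$. While $\abs S\ge2R^{0.8}$, put $k=\lfloor\abs S/(2R^{0.8})\rfloor$. By Step 1, the evaluations at points of $S$ span the dual of the space of polynomials of degree at most $k$. Complete the evaluation at $\lambda_0$ to a basis by $\binom{k+2}2-1\ge k^2/2$ of them. Some polynomial of degree at most $k$ then vanishes at these points and equals one at $\lambda_0$. Remove these points from $S$.

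Each such step leaves $S$ non-empty and multiplies $\abs S$ by at most $\exp(-k/(8R^{0.8}))$. So the degrees add up to at most $8R^{0.8}\log\abs A$. Multiply the polynomials, together with one linear factor for each remaining point. The product vanishes on $A\setminus\{\lambda_0\}$ but not at $\lambda_0$.

3. We may assume $z_0=0$ and $\max\abs{g_\lambda}=1$. Let $\epsilon=\max_{\abs\gamma\le2D}\abs{\sum g_\lambda\lambda^\gamma}$ and $B=R^{D+2}$. The matrix $(\lambda^\gamma)_{\lambda\in A,\abs\gamma\le D}$ has norm at most $B$. The sets $A_i=\{\abs{g_\lambda}\ge B^{-17i}\}$, $i\ge0$, are non-empty and increasing, so $\abs{A_{i+1}}\le\frac98\abs{A_i}$ for some $i=O(\log R)$. Put $S=A_{i+1}$ and $n=\abs S$.

By Step 2 the integer matrix $H=(\lambda^\gamma)_{\lambda\in S,\abs\gamma\le D}$ has rank $n$, so $\det HH^T\ge1$. Its singular values are at most $B$, hence at most $n/8$ of them are below $B^{-7}$. We obtain a subspace $V\subset\mathbb C^S$ of codimension at most $n/8$, stable under conjugation, with the following property. Each $\xi\in V$ is the restriction of a polynomial $Q_\xi$ of degree at most $D$, whose coefficients have $\ell^2$-norm at most $B^7\|\xi\|$.

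The conditions $\xi\in V$, $g\xi\in V$ and $\xi=0$ off $A_i$ have total codimension at most $n/8+n/8+n/9<n$. Take a unit vector $\xi$ satisfying them, and put $\zeta=\overline{g\xi}\in V$, so that $\|\zeta\|\ge B^{-17i}$. By the definition of $\epsilon$,
\[
\Big\lvert\sum_{\lambda\in A}g_\lambda Q_\xi(\lambda)Q_\zeta(\lambda)\Big\rvert\le(D+1)^2B^{14}\|\zeta\|\epsilon\le B^{15}\|\zeta\|\epsilon.
\]
The terms with $\lambda\in S$ add up to $\|\zeta\|^2$. By Cauchy--Schwarz the others contribute at most $B^{-17(i+1)}B^{16}\|\zeta\|\le\frac12\|\zeta\|^2$. Hence $\epsilon\ge\frac12B^{-17i-15}\ge e^{-R^{0.9}}$, and $2D\le R^{0.9}$.
\end{proof}

\begin{proposition}[Spectrum with Sparse Rows]\label{prop:rows}
Let $U$ be good, and suppose every row contains at most $C_0R^{1/2}$ points of $A$. Then
\begin{equation}
\max\abs{g_\lambda}\le e^{R^{0.95}}\|f\|_*,\qquad\|f\|_*=\max_{\abs\gamma\le2R^{0.9}}\sup_U\abs{\pd^\gamma f}.
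\end{equation}
\end{proposition}
\begin{proof}
We have $\abs A\le3C_0R^{3/2}$. Choose lines $L_1,\dots,L_N$, for as long as possible, each containing more than $R^{0.8}$ points of $A$ not on the earlier ones. Then $N\le3C_0R^{0.7}$, and no $L_i$ is a row. Write $L_i=\{Q_i=0\}$, where $Q_i$ is affine with integer coefficients of size $O(R^2)$. Thus $\abs{Q_i}\ge1$ on $\Z^2\setminus L_i$. Call a quantity \emph{small} if it is at most $e^{O(R^{0.9}\log R)}\|f\|_*$. If terms with small coefficients are deleted from $f$, the $\|\cdot\|_*$-norm of what remains is small.

1. Lemma \ref{lem:poor} applies to $\prod_iQ_i(D_z)f$ at a point of $U$. So the coefficients off $\bigcup L_i$ are small. Delete them, and call the result $f_1$.

2. The function $\prod_{i'\ne i}Q_{i'}(D_z)f_1$ has spectrum in $L_i$. It therefore equals $e^{i\lambda_0\cdot z}h(m\cdot z)$, with $m=(a,c)$ primitive and $c\ne0$. As $U$ is good, its supremum over $U$ is $\sup\abs h$, which bounds its coefficients. So the coefficients of $f$ at points lying on exactly one $L_i$ are small. Delete them too.

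3. Each remaining frequency lies on at least two of the $L_i$. Any line contains at most $N\le R^{0.8}$ such points. By Lemma \ref{lem:poor} their coefficients are small as well.
\end{proof}

By \eqref{basis}, the solution with data $u_0=\sum u_\mu e_\mu$ has the trace
\begin{equation}\label{trace}
\pd_nu=\sqrt2\sum_\mu j_\mu u_\mu e^{i(n\theta+ly-tE_\mu)},\qquad\sum\abs{j_\mu u_\mu}^2=\|\nabla_xu_0\|^2.
\end{equation}
The frequencies $(E_\mu,n,l)$ are separated, so the series converges in $L^2_{\mathrm{loc}}$ and the right side of \eqref{obs:b} is at most $C\|\nabla_xu_0\|^2$.

\begin{proposition}[Boundary Estimate]\label{prop:b}
If $\chi$ vanishes identically on no closed helix, then \eqref{obs:b} holds on $\D\times\T$.
\end{proposition}
\begin{proof}
1. Suppose not. Choose good sets $U'\Subset U\Subset\{\chi>0\}$. Lemma \ref{lem:rec}, applied to \eqref{trace}, gives modes $\mu_p$ and a distribution $w=\sum_{\omega\in\Sigma}F_\omega\psi_\omega$ vanishing on $(0,T)\times U$, with $F_0=1$. Here $\Sigma$ is the limit of the sets $\{(E_\mu-E_{\mu_p},n-n_p,l-l_p)\}_\mu$.

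2. We claim there is $C_0$ such that, for all $c$ and $R\ge1$, at most $C_0R^{1/2}$ values of $a$ occur among the points $(\tau,a,c)\in\Sigma$ with $\abs\tau\le R$. Along a subsequence, each $E_{\mu_p}-(l_p+c)^2$ has a limit $\mathcal E_c\in[-\infty,\infty]$. If $\mathcal E_c=-\infty$ there are no such points.

2a. Let $\mathcal E_c$ be finite. Since $\abs n<j_\mu$, there are at most $2(\abs{\mathcal E_c}+R+1)^{1/2}+1$ values of $a$, and none if $\mathcal E_c<-R$. The finite $\mathcal E_c$ are bounded above. Indeed, if two of them are finite then $l_p$ is bounded, and hence so is $E_{\mu_p}$.

2b. Let $\mathcal E_c=+\infty$, and fix a point $(\tau_0,a_0,c)\in\Sigma$. It comes from modes $\mu_p'$ with $j_{\mu_p'}\to\infty$. Passing to a subsequence and using the symmetry $n\mapsto-n$, we may assume that they have angle $\alpha\in[0,\pi/2]$. Any point $(\tau,a_0+a,c)\in\Sigma$ comes from modes $\mu_p''$ with $j_{\mu_p''}-j_{\mu_p'}\to0$. By Lemma \ref{lem:val}, $\mu_p''-\mu_p'=m$ for large $p$, where $m=(a,b,0)\in\M_\alpha$ and $v_\alpha(m)=0$. If $\alpha=0$ this forces $a=0$. Otherwise $m=a(1,-\alpha/\pi,0)$, and \eqref{taylor} gives
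\[
\tau=\tau_0+\beta a-a^2/\sin^2\alpha
\]
with $\beta$ independent of $a$. The leading coefficient has modulus at least one. So $\abs\tau\le R$ for $O(R^{1/2})$ integers $a$, with an absolute constant. This proves the claim.

3. Fix an open interval $I\Subset(0,T)$ and a small $\delta>0$. Let $N=\lfloor\delta R/2\rfloor$, and let $\eta_R$ be the $N$-fold convolution of the uniform probability measure on $[-\delta/N,\delta/N]^3$. This Ehrenpreis cutoff is supported in $[-\delta,\delta]^3$, so $\eta_R*w=0$ on $I\times U'$. Moreover
\[
\abs{\hat\eta_R(\omega)}\le\min\big(1,(R/(2\abs\omega_\infty))^N\big),\qquad\hat\eta_R(\omega)\to1\text{ as }R\to\infty.
\]
Thus $\eta_R*w\to w$ as distributions. The part of $\eta_R*w$ with $\abs\omega_\infty>R$ has all derivatives of order at most $2R^{0.9}$ bounded by $2^{-N}R^{3R^{0.9}}$.

For fixed $t\in I$, the remaining part therefore obeys the same bounds on $U'$. By Step 2, Proposition \ref{prop:rows} applies to it. Hence the spatial mean of $\eta_R*w$ tends to zero uniformly on $I$, and
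\[
\sum_{(\tau,0,0)\in\Sigma}F_{(\tau,0,0)}e^{-it\tau}=0\quad\text{on }I.
\]
If $j_{\mu_p}\to\infty$, only $\tau=0$ occurs here. Otherwise the $\tau$ form a translate of $\{j(n,k)^2\}_k$ for one $n$, so their gaps tend to infinity. Such exponentials are a Riesz sequence in $L^2$ of every bounded interval \cite{har89}. Convolving with a narrow bump function makes the coefficients square summable. In both cases we get $F_0=0$, a contradiction.
\end{proof}

\section{Quasimodes and Proofs of the Results}\label{sec:end}
\begin{lemma}[Almost Degenerate Progressions]\label{lem:chain}
Let $m\in\M$ have $c\ne0$ and $q_{\alpha_0}(m)=0$, where $0<\alpha_0\le\pi/2$. For all $N$ and $\epsilon>0$ there are modes $\mu_p$, of an angle $\alpha>0$ with $\abs{\alpha-\alpha_0}<\epsilon$, such that every coordinate of $l_p$ tends to $\pm\infty$ and
\begin{equation}\label{chain}
\abs{E_{\mu_p+hm}-E_{\mu_p}}\le\epsilon,\qquad h=0,\dots,N-1.
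\end{equation}
\end{lemma}
\begin{proof}
As $\alpha\to0$, $q_\alpha(m)$ tends to $-\infty$ if $b\ne0$, and to $a^2+\abs c^2>0$ if $b=0$. So this analytic function of $\alpha$ has isolated zeros. Also $(a,b)\ne0$, so $v_\alpha(m)$ has at most one zero. Choose $\alpha$ close to $\alpha_0$ such that $v_\alpha(m)\ne0$ and $q=q_\alpha(m)$ satisfies $0<\abs qN^2<\epsilon$.

By \eqref{grad}, for $n_p=\lfloor p\cos\alpha\rfloor$ there is a zero $j_p=j(n_p,k_p)=p+O(1)$. Let $2X_p$ be the derivative of $j^2$ at $(n_p,k_p)$ in the direction $(a,b)$. Then $X_p=j_p(v_\alpha(m)+o(1))\to\pm\infty$. Fix $\eta\in\R^d$ with non-zero coordinates and $\eta\cdot c=-1$, and choose $l_p=X_p\eta+O(1)$ in $Z$. Then $\ell_p(m)=2X_p+2l_p\cdot c$ is bounded, and along a subsequence it tends to some $\beta$.

Choose an integer $h_0$ with $\abs{\beta+2h_0q}\le\abs q$, and put $\mu_p=(n_p,k_p,l_p)+h_0m$. By \eqref{taylor},
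\[
E_{\mu_p+hm}-E_{\mu_p}\to h(\beta+2h_0q)+h^2q.
\]
The limit has modulus at most $\abs qN^2<\epsilon$. Discard finitely many $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:i}]
Sufficiency is Proposition \ref{prop:i}, applied to odd functions. If $\chi=0$ on $\Gamma$, take the first zero $j$ of $J_n$ and let $n\to\infty$. Then $j/n\to1$, so by Lemma \ref{lem:fun} the eigenfunctions $J_n(jr)e^{in\theta}\prod\sin(\pi y_i/L_i)$ violate \eqref{obs:i}.

Now let $\chi=0$ on a screw surface $\Phi_{\alpha_0}(\{m\cdot\phi\equiv s\})$. With the modes of Lemma \ref{lem:chain}, define the unit vectors
\[
u_p=N^{-1/2}\sum_{h=0}^{N-1}e^{-ihs}\kappa_{p,hm}e_{\mu_p+hm}.
\]
By \eqref{chain}, $\|e^{-it\Delta}u_p-e^{-itE_{\mu_p}}u_p\|\le\epsilon t$. Let $\mathcal K_N$ be the Fej\'er kernel. Lemma \ref{lem:fun} gives
\[
\limsup_p\Obs(u_p)\le2T\int_\G(\chi\circ\Phi_\alpha)\,\mathcal K_N(m\cdot\phi-s)\,d\phi+\epsilon^2T^3\sup\chi.
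\]
The right side tends to zero if we let $\epsilon\to0$ and then $N\to\infty$.

To return to $\Omega$, take the alternating sum of the $2^d$ reflections of $u_p$ in the variables $y_i$. For large $p$ these reflections are orthogonal, since every coordinate of $l_p$ diverges. They have the same value of $\Obs$, since $\chi$ is even. So the sum is odd, has norm $2^{d/2}$, and has arbitrarily small observation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
Sufficiency is Proposition \ref{prop:b}. Suppose $\chi=0$ on the closed helix $\{a\theta+cy\equiv s\}$. Choose $b\ge1$ so large that $m=(a,b,c)$ has $q_{\pi/2}(m)>0$. Since $q_\alpha(m)\to-\infty$ as $\alpha\to0$, it vanishes at some $\alpha_0\in(0,\pi/2)$. With the modes of Lemma \ref{lem:chain}, take the data
\[
u_p=N^{-1/2}\sum_{h=0}^{N-1}e^{-ihs}j_{\mu_p+hm}^{-1}e_{\mu_p+hm},\qquad\|\nabla_xu_p\|=1.
\]
By \eqref{trace} and \eqref{chain},
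\[
\int_0^T\!\!\int\chi\abs{\pd_nu}^2\le4T\int\chi\,\mathcal K_N(a\theta+cy-s)+2\epsilon^2T^3\sup\chi.
\]
This is arbitrarily small. Take odd parts as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $y_1\in Y\setminus\overline J$. The circle $\{y=y_1\}$ is a closed helix missing $\pd\D\times\overline J$. The hyperboloid \eqref{hyp} with $y_0=y_1-L$, folded into $\overline\Omega$, is compact and meets $\Gamma$ only in that circle. So it misses $\{\abs x\ge1-\epsilon\}\times\overline J$ for small $\epsilon$. Apply Theorems \ref{thm:b} and \ref{thm:i} to continuous weights that dominate the two indicators and vanish on the circle and on the hyperboloid respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
1. Embed $[-2,2]_r\times(\R/2\pi\Z)^2_{\theta,\varphi}$ in $X$, and choose a metric that is given there by
\[
dr^2+A^{-1}d\theta^2+A\sech^4r\,d\varphi^2,\qquad A=4-2\sech^2r.
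\]
Let $\chi_1$ vanish exactly on $K=\{\frac12\le r\le1\}$, and let $\chi_2\not\equiv0$ be supported in $\{\sin y>\frac34\}$. The damping $\chi_2$ geometrically controls the circle.

Both $A$ and $A^{-1}\cosh^4r$ have positive derivative for $r>0$. So along a geodesic in $K$ we have $\ddot r\le0$, with equality only if both angular momenta vanish. A geodesic staying in $K$ for all time would have $r$ bounded and concave, hence constant, and would have zero speed. By compactness $\chi_1$ geometrically controls $X$.

2. The volume density is $\sech^2r$. On $X\times\mathbb S^1$ we compute
\[
(\Delta-4n^2-1)\big(e^{in\theta}h(r,y)\cosh r\big)=-e^{in\theta}\cosh r\,\big(\pd_r^2+\pd_y^2+(2n^2+2)\sech^2r\big)h.
\]
Define integers $\nu,n$ by $2\nu+1+n\sqrt8=3(3+\sqrt8)^k$, $k\ge1$. Then $\nu(\nu+1)=2n^2+2$. As $\sech^2r\,(dr^2+dy^2)$ is the round metric in Mercator coordinates, the right side vanishes for the spherical harmonic
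\[
h=\Big(\frac{\cos y+i(\sin y+\sinh r)/\sqrt2}{\cosh r}\Big)^\nu,\qquad\abs h^2=\Big(1-\frac{(\sinh r-\sin y)^2}{2\cosh^2r}\Big)^\nu.
\]
It has mass at least $C^{-1}\nu^{-1/2}$ near the curve $\sinh r=\sin y$, and is exponentially small with its derivatives away from it. This curve lies in $\{\abs r<0.9\}$, and $\log2<r<0.9$ on its part over the support of $\chi_2$. So it misses the support of $\chi_1\chi_2$. Cutting off in $1<\abs r<2$ and normalising, we get $U$ with
\[
\|U\|=1,\qquad\|(\Delta-\lambda^2)U\|+\lambda\|\chi_1\chi_2U\|\le e^{-\delta\lambda},\qquad\lambda^2=4n^2+1,
\]
for some $\delta>0$ and all large $k$.

3. The data $(U,i\lambda U)$ have norm $O(\lambda^2)$ in $H^2\times H^1$. By Duhamel's formula the damped wave with these data differs from $e^{i\lambda t}U$ by at most $te^{-\delta\lambda}$ in the energy norm. Hence $\varrho(t)\ge1/(C\lambda)$ for $t\le e^{\delta\lambda}$. Consecutive values of $\lambda$ have bounded ratio, which gives the lower bound for all large $t$. The upper bound holds for every non-zero smooth damping on a closed connected manifold \cite{leb96,bur98}.
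\end{proof}

\begin{thebibliography}{RTTT05}
\bibitem[AFM15]{afm15} N. Anantharaman, C. Fermanian-Kammerer and F. Maci\`a, \emph{Semiclassical completely integrable systems: long-time dynamics and observability via two-microlocal Wigner measures}, Amer. J. Math. \textbf{137} (2015), 577--638.
\bibitem[AL14]{al14} N. Anantharaman and M. L\'eautaud, \emph{Sharp polynomial decay rates for the damped wave equation on the torus}, Anal. PDE \textbf{7} (2014), 159--214.
\bibitem[ALM16]{alm16} N. Anantharaman, M. L\'eautaud and F. Maci\`a, \emph{Wigner measures and observability for the Schr\"odinger equation on the disk}, Invent. Math. \textbf{206} (2016), 485--599.
\bibitem[AM14]{am14} N. Anantharaman and F. Maci\`a, \emph{Semiclassical measures for the Schr\"odinger equation on the torus}, J. Eur. Math. Soc. \textbf{16} (2014), 1253--1288.
\bibitem[BCK25]{bck25} G. Binyamini, R. Cluckers and F. Kato, \emph{Sharp bounds for the number of rational points on algebraic curves and dimension growth, over global fields}, Proc. Lond. Math. Soc. (2025), arXiv:2401.03982.
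\bibitem[BCN24]{bcn24} G. Binyamini, R. Cluckers and D. Novikov, \emph{Bounds for rational points on algebraic curves, optimal in the degree, and dimension growth}, Int. Math. Res. Not. (2024).
\bibitem[Beu89]{beu89} A. Beurling, \emph{Collected works, Vol. 2: Harmonic analysis}, Birkh\"auser, 1989.
\bibitem[BLR92]{blr92} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. \textbf{30} (1992), 1024--1065.
\bibitem[BP89]{bp89} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.
\bibitem[Bur98]{bur98} N. Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. \textbf{180} (1998), 1--29.
\bibitem[BZ04]{bz04} N. Burq and M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. \textbf{17} (2004), 443--471.
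\bibitem[Har89]{har89} A. Haraux, \emph{S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire}, J. Math. Pures Appl. \textbf{68} (1989), 457--465.
\bibitem[H\"or90]{hor90} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.
\bibitem[Jaf90]{jaf90} S. Jaffard, \emph{Contr\^ole interne exact des vibrations d'une plaque rectangulaire}, Portugal. Math. \textbf{47} (1990), 423--429.
\bibitem[Kom92]{kom92} V. Komornik, \emph{On the exact internal controllability of a Petrowsky system}, J. Math. Pures Appl. \textbf{71} (1992), 331--342.
\bibitem[Leb92]{leb92} G. Lebeau, \emph{Contr\^ole de l'\'equation de Schr\"odinger}, J. Math. Pures Appl. \textbf{71} (1992), 267--291.
\bibitem[Leb96]{leb96} G. Lebeau, \emph{\'Equation des ondes amorties}, Algebraic and geometric methods in mathematical physics, Kluwer, 1996, 73--109.
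\bibitem[Mil05]{mil05} L. Miller, \emph{Controllability cost of conservative systems: resolvent condition and transmutation}, J. Funct. Anal. \textbf{218} (2005), 425--444.
\bibitem[RT74]{rt74} J. Rauch and M. Taylor, \emph{Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. \textbf{24} (1974), 79--86.
\bibitem[RTTT05]{rttt05} K. Ramdani, T. Takahashi, G. Tenenbaum and M. Tucsnak, \emph{A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator}, J. Funct. Anal. \textbf{226} (2005), 193--229.
\bibitem[TT09]{tt09} G. Tenenbaum and M. Tucsnak, \emph{Fast and strongly localized observation for the Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{361} (2009), 951--977.
\bibitem[Wan21]{wan21} R. P. T. Wang, \emph{Stabilisation of waves on product manifolds by boundary strips}, arXiv:2109.03928.
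\bibitem[Wat44]{wat44} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
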